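\documentclass[pre,aps,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}

\title{Long-range order and rapid Monte Carlo sampling on the magnetization plateaus \\ of a frustrated honeycomb lattice Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully frustrated honeycomb lattice Ising model in a magnetic field $h$ at low positive temperature. Its ground states form two degenerate magnetization plateaus, $M=1/8$ for $0<h/J<1$ and $M=1/4$ for $1<h/J<3/2$. We prove that the model has two-dimensional stripe order for every $0<h/J<11/10$, and a unique Gibbs state for every $h/J>11/10$. The phase boundary is located to within $O(T)$. It ends in the interior of the $M=1/4$ plateau, at a field where the ground states do not change. The same field is a threshold for Monte Carlo sampling. Above it, an algorithm that resamples whole rows equilibrates $N$ spins in $O(\log N)$ sweeps, uniformly as $T\to0$. Below it, row updates and local moves need a time exponential in $\sqrt N$. We also correct the known finite-size formulas for the golden-ratio entropies at $h/J=1$ and $3/2$.
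\end{abstract}
\maketitle

\section{Introduction}

A frustrated Ising magnet usually has many ground states, and counting them does not settle its behavior at low temperature. It may remain disordered, as the triangular antiferromagnet does \cite{Wannier}. Alternatively, thermal excitations may favor a few ground states and produce order by disorder \cite{Villain,BS}. The question is delicate when the degeneracy comes from flipping whole rows. The excitations that couple the rows must then compete with domain walls inside each row.

The fully frustrated honeycomb lattice model \cite{WZ,MS} has
\begin{equation}
H=J\sum_{\rm AF}S^z_iS^z_j-J\sum_{\rm FM}S^z_iS^z_j-h\sum_iS^z_i, \label{H}
\end{equation}
with $S^z_i=\pm1/2$ and one ferromagnetic (FM) bond per hexagon, the other bonds being antiferromagnetic (AF). We take the FM bonds parallel, on every second zigzag row, and use a periodic lattice of $N=2L^2$ sites with $L$ a multiple of 4. At $h=0$ the ground states correspond to triangular lattice dimer coverings \cite{FMS}. Their dynamics is now well understood: local moves are ergodic \cite{KR,RZ}, and Xu recently obtained a uniform spectral gap \cite{Xu}.

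Much less is known in a field. Andrews, Inglis, Melko and De Sterck \cite{AIMD} introduced a chain-flip algorithm and found plateaus at $M=1/8$ and $M=1/4$ by simulation. They counted the observed ground states, and obtained extensive entropies involving the golden ratio $\phi$ at $h/J=1$ and $3/2$. They described the plateaus as partially ordered and these two points as disordered. They also noted that chain flips stop being effective on the $M=1/4$ plateau. We know of no later treatment of the model in a field, and of no result on its phases at $T>0$.

In this paper we determine where the model has stripe order at low temperature. For a site $x$ on a row without FM bonds, put $s_x=+1$ if its spin agrees with a fixed $M=1/8$ ground state, and $s_x=-1$ otherwise. Translation by two rows reverses this order parameter. We prove two statements.

\medskip\noindent
{\bf (A)} {\it Let $T\le J/10$ and $h\ge\frac{11}{10}J+2T$. The infinite-volume Gibbs state is unique, and its correlations decay exponentially. From any initial configuration, $t$ sweeps of the row algorithm of Section~\ref{alg} reach the Gibbs distribution to within $N2^{-t}$ in total variation.}

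\medskip\noindent
{\bf (B)} {\it For every $h_0>0$ and $0<\eta<1$ there are $C_0,T_0>0$ such that, if $0<T\le T_0$ and $h_0\le h\le\frac{11}{10}J-C_0T$, then for all sufficiently large $L$
\begin{equation}
\langle s_xs_{x'}\rangle\ge1-\eta\quad\text{for all }x,x'. \label{LRO}
\end{equation}
There is more than one infinite-volume Gibbs state. Any algorithm whose elementary moves preserve the Gibbs distribution, and each change spins in at most $L/10$ consecutive rows, needs at least $e^{cL}$ moves to equilibrate, with $c=c(T,h)>0$.}

\medskip
Thus the $M=1/4$ plateau contains two thermodynamic phases, and the entropy spike at $h=J$ lies inside the ordered one. Section~\ref{alg} proves (A). Section~\ref{gs} derives the ground states for all $h>0$. Section~\ref{order} proves (B), using estimates established in the Appendices.

Several of our tools are borrowed. Exact row updates go back at least to Koseki and Matsubara \cite{KM}, and we analyze them by the coupling methods of Refs.~\cite{Dob1,BD}. Removing a contour by translating its interior is due to Dobrushin \cite{Dob2}. Long thin blocks have been used to prove order in liquid-crystal and hard-square models with sliding rows \cite{JL,HP,He}. The additional difficulty here is that the rows containing FM bonds can themselves be degenerate, so they must be summed out and cut with errors that stay bounded as $T\to0$.

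\section{The row algorithm} \label{alg}

\subsection{Lattice-gas form of the model}

We set $J=1$ and $\beta=1/T$. As in Ref.~\cite{AIMD}, rows with FM bonds are of type $A$ and the others are of type $B$. Row $A_j$ lies between $B_j$ and $B_{j+1}$. For $k$ modulo $L$ and $j$ modulo $L/2$, row $B_j$ has sites $d_{k,j},u_{k,j}$, and row $A_j$ has sites $p_{k,j},q_{k,j}$. The bonds are
\begin{equation}
\begin{array}{ll}
B\text{ bonds:}& d_{k,j}u_{k,j},\quad u_{k,j}d_{k+1,j},\\
A\text{ bonds:}& p_{k,j}q_{k,j}\ ({\rm FM}),\quad q_{k,j}p_{k+1,j},\\
\text{rungs:}& u_{k,j}p_{k,j},\quad q_{k,j}d_{k,j+1}.
\end{array}
\end{equation}
The bond $q_{k,j}p_{k+1,j}$ belongs to two hexagons, one on each side of $A_j$. Each of them also contains the rungs of columns $k$ and $k+1$ on that side, the two $B$ bonds joining those rungs, and one FM bond.

We call a down spin {\it occupied}, and use the name of a site for its occupation number $n=\frac12-S^z$. Up to a constant,
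\begin{equation}
H=(h-\tfrac32)N_B+(h-\tfrac12)N_A+\sum_{\rm AF}nn'-\sum_{\rm FM}nn', \label{gas}
\end{equation}
where $N_A$ and $N_B$ count occupied sites. The pair $(p_{k,j},q_{k,j})$ is a {\it cell}, which is empty, half-filled or full. Its $B$ neighbors $(u_{k,j},d_{k,j+1})$ form a {\it link}. A link is {\it open} if both are empty, {\it closed} if both are occupied, and {\it mixed} otherwise. A $B$ bond with equal occupations is a {\it wall}, of type 00 or 11. We write
\begin{align}
\lambda&=e^{\beta(3/2-h)},& y&=e^{-\beta(h-1/2)},\nonumber\\
z&=e^{-2\beta(h-1)},& \epsilon&=e^{-\beta}.
\end{align}

The origin of the threshold can now be seen. On the $M=1/4$ plateau, a full cell on an open link is an excitation of weight $z$, and this couples neighboring $B$ rows. A 00 wall has weight $\lambda^{-1/2}$, so an isolated $B$ row is ordered over a length $\sqrt\lambda$. The coupling accumulated over that length is
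\begin{equation}
g=z\sqrt\lambda=\exp\left[\tfrac52\beta\left(\tfrac{11}{10}-h\right)\right]. \label{g}
\end{equation}

\subsection{Description of the algorithm}

Given the $B$ rows, the $A$ rows are independent Ising rings in site-dependent fields, and conversely. One {\it sweep} resamples all $A$ rows from their conditional distribution, and then all $B$ rows. A ring is sampled exactly by forming the partial products of its $2\times2$ transfer matrices and drawing its spins in order. A sweep therefore takes $O(N)$ operations and preserves the Gibbs distribution.

\subsection{Convergence above the threshold}

Consider two copies of a row whose surroundings differ at one site. We sample the affected site or cell first. The remainder of the row is then an open chain whose two end conditions may differ between the copies. We change the ends one at a time and add the resulting disagreement probabilities. For each change we sample sequentially from that end, making identical choices once the copies agree.

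{\it Rows $A$.} Whatever its surroundings, a cell is nonempty with probability at most $\zeta=2y+z$, because all its outside interactions are repulsive. A disagreement thus appears, and survives each further step, with probability at most $\zeta$. For $\zeta\le1/2$ the expected number of differing sites is at most
\begin{equation}
2\zeta\left(1+\frac{2\zeta}{1-\zeta}\right)\le6\zeta .
\end{equation}

{\it Rows $B$.} Number the sites along the direction of sampling. Let $o_i$ be the odds that site $i$ is occupied, given that $i-1$ is empty. A disagreement passes to site $i$ with probability at most $o_i/(1+o_i)$. Each site has fugacity at most $\lambda$, and $\epsilon\lambda\le1$, so
\begin{equation}
o_i\le\lambda\,\frac{1+\epsilon\, o_{i+1}}{1+o_{i+1}}\le1+\frac{\lambda}{1+o_{i+1}} .
\end{equation}
Hence $\min(o_i,o_{i+1})\le1+\sqrt\lambda$. A disagreement survives $m$ steps with probability at most $(1-a)^{\lfloor m/2\rfloor}$, where $a=1/(2+\sqrt\lambda)$. Summing over both directions gives at most $4/a$ differing sites on average.

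Every site has exactly one rung, so it influences one neighboring row at one place. When several sites differ, we change them one at a time and compose the couplings. Let $D_t(x)$ be the probability that two coupled runs differ at the $B$ site $x$ after $t$ sweeps. Then $D_{t+1}\le D_tG$, where $G$ is a nonnegative kernel with exponential tails and
\begin{equation}
\sum_{x'}G(x,x')\le\alpha=24(2y+z)(2+\sqrt\lambda).
\end{equation}
Under the hypotheses of (A), we have $g\le e^{-5}$, $z\le e^{-6}$, $y\le e^{-8}$ and $y\sqrt\lambda\le e^{-7}$. These give $\alpha<1/2$.

Start one of the runs in equilibrium. After $t-1$ sweeps the $B$ rows differ somewhere with probability at most $(N/2)2^{-(t-1)}$. If they agree, the whole configurations agree after the next sweep. This proves the mixing bound.

For uniqueness, apply the same coupling in a square region with two different boundary conditions. Now $D_{t+1}\le D_tG+b$, where $b$ decays exponentially away from the boundary. For small $\vartheta>0$ we have $\sum_{x'}G(x,x')e^{\vartheta|x-x'|}\le3/4$. Therefore $\limsup_tD_t\le\sum_{n\ge0}bG^n$ is exponentially small near the center, in terms of the side of the square. The $A$ sites inherit this bound. The two runs converge to their respective Gibbs distributions, so boundary conditions have exponentially small influence at the center. This gives uniqueness and exponential decay, and completes (A).

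\section{Ground states in an external magnetic field} \label{gs}

\subsection{Local form of the energy}

We write $H$ as a constant plus nonnegative local terms \cite{HS}. For $1\le h\le3/2$, share the energy of each $B$ site between its two $B$ bonds. Equation~(\ref{gas}) then gives the terms
\begin{equation}
\begin{array}{ll}
(3-2h)/4&\text{per 00 wall},\\
(1+2h)/4&\text{per 11 wall},\\
h-1/2&\text{per half-filled cell},\\
2(h-1)&\text{per full cell},\\
1&\text{per doubly occupied rung}\\
&\text{or AF bond of an $A$ row}.
\end{array} \label{terms1}
\end{equation}
For $0<h<1$, use $H_h=hH_{1}+(1-h)H_{0}$, where the subscript is the field. The terms are then
\begin{equation}
\begin{array}{l}
h\times\text{the terms (\ref{terms1}) evaluated at $h=1$},\\
(1-h)(\nu-1)/4\ \text{ per hexagon},
\end{array} \label{terms2}
\end{equation}
where $\nu\in\{1,3,5\}$ is the number of unsatisfied bonds of the hexagon. In every case all terms can vanish simultaneously, so the ground states are exactly the configurations in which they do.

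\subsection{Exact degeneracies}

A ring of $n$ sites with no two neighbors occupied has
\begin{equation}
{\cal L}_n={\rm Tr}\begin{pmatrix}1&1\\1&0\end{pmatrix}^{\!n}=\phi^n+(-\phi)^{-n}
\end{equation}
configurations. Let $\Omega$ be the number of ground states.

For $h>3/2$, Eq.~(\ref{gas}) shows that the lattice is empty. For $h=3/2$, the $A$ rows are empty and each $B$ row is a hard-core ring. For $1<h<3/2$, the $A$ rows are empty and each $B$ row alternates in one of two ways.

For $h=1$, the $B$ rows alternate, and each row of open links may also carry full cells, no two adjacent. The number of states is the trace of the $(L/2)$th power of $\left(\begin{smallmatrix}1&{\cal L}_L\\1&1\end{smallmatrix}\right)$.

For $0<h<1$, we keep those $h=1$ ground states that have $\nu=1$ everywhere. This excludes mixed rows, and adjacent empty cells in open rows. So open and closed rows alternate, and each open row has two states. Altogether,
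\begin{equation}
\Omega=\begin{cases}
2^{L/4+1},&0<h<1,\\
\sum_\pm(1\pm\sqrt{{\cal L}_L})^{L/2},&h=1,\\
2^{L/2},&1<h<3/2,\\
({\cal L}_{2L})^{L/2},&h=3/2,\\
1,&h>3/2.
\end{cases}
\end{equation}

This proves that the ground states described in Ref.~\cite{AIMD} are the only ones. It confirms the entropies per spin $\frac18\ln\phi$ and $\frac12\ln\phi$ found there. The finite-size formulas of that work use the open-chain Fibonacci numbers in place of ${\cal L}_n$ (8 in place of 7 for $n=4$), which adds a spurious entropy of order $L$. At $L=32$ the two entropies per spin are $0.06049$ and $0.24061$, rather than $0.06111$ and $0.24184$. Both corrected values are closer to the simulation results reported there, $0.0604(2)$ and $0.2398(2)$.

\section{Long-range order at positive temperature} \label{order}

Take the reference pattern $s\equiv+1$ to have the links across $A_j$ open for even $j$ and closed for odd $j$. Its translate by ${\bf e}$, the shift $j\to j+1$, is $s\equiv-1$. The $B$ sites, with the $B$ bonds and links as edges, form a planar periodic graph. An edge across which $s$ changes sign is a {\it defect}. The defects are precisely the walls and the mixed links. Below, $C$ and $c$ denote positive numerical constants.

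\subsection{Summing out the $A$ rows}

For a link with occupations $(a,b)$, put $y_a=y\epsilon^a$ and $y_b=y\epsilon^b$. The transfer matrix from $p_{k,j}$ to $p_{k+1,j}$ is
\begin{equation}
V_{ab}=\begin{pmatrix}1+y_b&1+\epsilon y_b\\ y_a(1+y_b/\epsilon)&y_a(1+y_b)\end{pmatrix}.
\end{equation}
Its trace and determinant are
\begin{equation}
\tau=(1+y_a)(1+y_b),\quad -\Delta=-y_ay_b(1-\epsilon)^2/\epsilon. \label{trdet}
\end{equation}
Its eigenvalues are $\Lambda$ and $\theta\Lambda$, with $-1<\theta<0$ and $\tau\le\Lambda\le\tau+\sqrt\Delta$. We label them $o$, $c$, $m$ for open, closed and mixed links.

Put $\rho=(\Lambda_c/\Lambda_o)^{1/2}$ and $\mu=\Lambda_m/(\Lambda_o\Lambda_c)^{1/2}$, so that $\Lambda_{ab}=\Lambda_o\rho^{a+b}\mu^{|a-b|}$. Let $N_{00}$, $N_{11}$ and $N_m$ count the two kinds of wall and the mixed links. Each $B$ site belongs to one link, and
\begin{equation}
N_B=L^2/2+(N_{11}-N_{00})/2. \label{NB}
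\end{equation}
The probability of $s$ is therefore proportional to
\begin{equation}
W(s)=\kappa_0^{N_{00}}\kappa_1^{N_{11}}\mu^{N_m}\prod_j\Xi_j, \label{W}
\end{equation}
where $\kappa_0=(\lambda\rho)^{-1/2}$, $\kappa_1=\epsilon(\lambda\rho)^{1/2}$, and $\Xi_j={\rm Tr}\prod_k(V/\Lambda)$ is taken along $A_j$. A row of identical links has $\Xi_j=1+\theta^L\ge1$. We take $L$ so large that the product of these factors over all such rows is at most 2.

We next show that a row can be cut in a long uniform stretch. Let $r,l$ be the positive right and left eigenvectors of $V$, with $l^Tr=1$, and define
\begin{equation}
w=\min(h,1-h),\qquad R=4+2e^{\beta w}.
\end{equation}
For open or closed links and $n\ge R$, we claim that, entry by entry,
\begin{equation}
\tfrac12\,r\,l^T\le(V/\Lambda)^n\le\tfrac32\,r\,l^T. \label{cut}
\end{equation}
The matrix $P_{\sigma\sigma'}=V_{\sigma\sigma'}r_{\sigma'}/(\Lambda r_\sigma)$ is stochastic, with stationary law $\pi_\sigma=l_\sigma r_\sigma$. We have $\pi_1=P_{01}/(1+|\theta|)$ and $P_{01}\ge1-P_{00}-P_{11}=|\theta|$, and likewise for $\pi_0$. Thus $\pi_\sigma\ge|\theta|/2$, and
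\begin{equation}
|(P^n)_{\sigma\sigma'}/\pi_{\sigma'}-1|\le2|\theta|^{n-1}.
\end{equation}
Moreover $(1-|\theta|)^{-1}=\Lambda/\tau\le1+\sqrt\Delta/\tau$. For closed links $\sqrt\Delta/\tau\le1$. For open links it is at most $\sqrt z\min(1,y^{-2})=e^{\beta w}$. So $|\theta|^{n-1}\le1/4$ for $n\ge R$, which gives Eq.~(\ref{cut}).

\subsection{Blocks and clusters}

Fix an integer $\ell\ge R$, and choose columns $k_0<k_1<\dots$ around the torus with spacings between $\ell$ and $2\ell$. {\it Block} $(i,j)$ is the connected subgraph on the sites of $B_j$ and $B_{j+1}$ with $k_i\le k\le k_{i+1}$. The transfer matrices of $A_j$ with $k_i\le k<k_{i+1}$ are assigned to it. Blocks are adjacent if they share a site, which includes diagonal neighbors. Each edge lies in at most four blocks, and each face lies within a block.

A block is {\it bad} if it contains a defect, and {\it good} otherwise. On a good block $s$ is constant and Eq.~(\ref{cut}) applies. Appendices~\ref{appA} and \ref{appB} establish the following. For any $\delta>0$, one can choose $C_0$, $T_0$ and $\ell=\ell(T,h)$ so that, throughout the region of (B),
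\begin{equation}
\sum_{s:\ \text{bad blocks}\,=\,X}W(s)\le\delta^{|X|} \label{weight}
\end{equation}
for every nonempty set $X$ of blocks.

A {\it cluster} is a connected component of the bad blocks. Put $n_0=\lfloor L/8\ell\rfloor$. A cluster is {\it small} if it fits in a rectangle of fewer than $n_0$ blocks per side, and {\it large} otherwise. All defects on a face belong to one cluster. Hence the defects of a small cluster $Y$ are the sign changes of a configuration $s^Y$ that equals $+1$ outside the smallest rectangle containing $Y$.

\subsection{Removing clusters}

Consider either of two events: $X$ is the union of all large clusters, or there is no large cluster and $X$ is a cluster. We show that in each case
\begin{equation}
{\rm Prob}\le2\,(3^{10}\delta)^{|X|}. \label{Peierls}
\end{equation}

Every other cluster $Y$ is small, and $s^Y$ is constant on $X$. In the second case this holds because $X$ is connected. In the first case, each large cluster is connected and reaches outside the rectangle of $Y$. For this subsection, choose the sign of $s^Y$ so that it is $+1$ on $X$, and define $s^X$ by $s=s^X\prod_Ys^Y$. Then $s^X=s$ on $X$, and the bad blocks of $s^X$ are exactly $X$.

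The configuration $s^X$ is constant on each $Y$. Let $s^\pm$ be the product of the $s^Y$ over the clusters on which $s^X=\pm1$, and set
\begin{equation}
s'(x)=s^+(x)\,s^-(x-{\bf e}).
\end{equation}
Let $\bar X$ consist of $X$ and its adjacent blocks. Take a block outside $\bar X$. The sign of $s^X$ is the same on this block and on its translates by $\pm{\bf e}$.

If the sign is $+1$, these blocks contain no defect of $s^-$, so $s'=s$ on the block. If it is $-1$, they contain no defect of $s^+$, so $s'(x+{\bf e})=-s(x)$ on the block. This means that its occupation numbers are translated by ${\bf e}$.

The defects of $s'$ are thus those of $s^+$, where $s^X=+1$, and the translates of those of $s^-$, where $s^X=-1$. Their types are unchanged. In particular, $s^X$ and $s'$ together determine $s$, and the powers of $\kappa_0,\kappa_1,\mu$ in Eq.~(\ref{W}) factorize exactly between $s^X$ and $s'$.

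To compare the factors $\Xi_j$, we divide the rows of blocks into {\it pieces}. A row that misses $\bar X$ is one piece. In the other rows, each maximal run of $X$ is a piece. In addition, from each maximal run outside $\bar X$ we take the shortest subrun containing all its bad blocks, if it has any. At most $|X|+|\bar X|\le10|X|$ pieces are not complete rings, and these are separated by good blocks.

The amplitude of a complete ring is its trace. The amplitude of any other piece is $l^T\prod(V/\Lambda)\,r$, with $l$ and $r$ belonging to the flanking good blocks. The types of these blocks are fixed by the links they share with the piece. By Eq.~(\ref{cut}), the factor $\Xi_j$ of a row with such pieces is the product of their amplitudes, times a number in $[\frac12,\frac32]$ per piece.

The pieces inside $X$ occur in $s^X$. Each remaining piece occurs in $s'$, either in place or translated by ${\bf e}$, with the same amplitude. Together they cover all bad blocks of $s'$. In a row of $s'$, a translated piece and an untranslated one cannot overlap or touch, because $s^X$ has opposite signs on them. So Eq.~(\ref{cut}) applies to $s^X$ and $s'$ as well. Rows without pieces are uniform, and contribute a total factor between 1 and 2. We conclude that
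\begin{equation}
W(s)\le2\cdot3^{10|X|}\,W(s^X)\,W(s').
\end{equation}
The sum over $s'$ is at most the partition function, and the sum over $s^X$ is bounded by Eq.~(\ref{weight}). This proves Eq.~(\ref{Peierls}).

\subsection{Stripe order and slow mixing}

At most $C^n$ connected sets of $n$ blocks contain a given block, and a large cluster has at least $n_0$ blocks. For small $\delta$ and large $L$, Eq.~(\ref{Peierls}) bounds the probability of a large cluster by
\begin{equation}
\exp\Big[L^2\sum_{n\ge n_0}(C\delta)^n\Big]-1\le e^{-n_0}. \label{large}
\end{equation}

Without large clusters we have $s=\chi\prod_Ys^Y$ for a global sign $\chi$, where each $s^Y$ is again $+1$ outside its rectangle. If $s_x\ne\chi$, then $x$ lies in the rectangle of some cluster. This has probability at most $\sum_{n\ge1}(C\delta)^n$. Taking $\delta$ small gives Eq.~(\ref{LRO}).

A unique Gibbs state would be the limit of the torus states, and would be invariant under ${\bf e}$, so that $\langle s_x\rangle=0$. It would also be extremal, so that $\langle s_xs_{x'}\rangle\to0$ at large distance \cite{Georgii}. This contradicts Eq.~(\ref{LRO}).

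Finally, let $F_\pm$ be the event that there is no large cluster and $\chi=\pm1$. By symmetry and Eq.~(\ref{large}), each has probability at least $1/3$. A move confined to $L/10$ consecutive rows cannot lead from $F_+$ to $F_-$. Indeed, for $x$ on the opposite side of the torus, it changes neither $s_x$ nor the clusters whose rectangles contain $x$, and these determine $\chi$.

Start from the Gibbs distribution conditioned on $F_+$. At every later step the distribution is at most three times the Gibbs distribution. So $F_-$ is reached within $t$ moves with probability at most $3te^{-n_0}$. The distance from equilibrium is then at least $1/4$ for $t\le e^{n_0}/36$. This completes (B).

\section{Discussion}

We have shown that the stripe order of the fully frustrated honeycomb model is stable at low temperature on the whole $M=1/8$ plateau, at the entropy spike $h=J$, and on the first fifth of the $M=1/4$ plateau. It is absent at all higher fields. The phase boundary ends at $h=11J/10$, which cannot be seen in the ground-state energy, magnetization or degeneracy. Above this field the row algorithm has a convergence guarantee independent of temperature. This includes the part of the $M=1/4$ plateau above the threshold, where chain flips are ineffective.

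Inside the window of width $O(T)$ we have only a heuristic picture. There $\mu\approx e^{-z/2}$ and $\kappa_0\approx\lambda^{-1/2}$. Reading the row direction as imaginary time turns Eq.~(\ref{W}) into a quantum Ising chain with coupling $z/4$ and transverse field $\lambda^{-1/2}$. That chain is critical when the two are equal \cite{Pfeuty}, that is, at $g=4$. We therefore conjecture a single Ising transition at
\begin{equation}
h_c=\tfrac{11}{10}J-\tfrac45T\ln2+o(T).
\end{equation}
We have proved the leading term and the order of the correction, but not its coefficient. We also leave open whether the open rows of the $M=1/8$ plateau lock to one another. Statement (B) uses the translation ${\bf e}$, and does not cover arrangements of the FM bonds that lack this symmetry.

\appendix

\section{Equation (\ref{weight}) for $0.98\le h\le 11/10$.} \label{appA}

Let $\beta$ be large, and put $Q=2+\sqrt z$ and $\bar z=\min(z,1)$. Then $1\le\Lambda_c\le\Lambda_m\le\Lambda_o\le Q$. Since $\epsilon\lambda\le1$, both $\kappa_0$ and $\kappa_1$ are at most $Q^{1/4}\lambda^{-1/2}$.

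By Eq.~(\ref{trdet}), $\Lambda=\tau f(\Delta/\tau^2)$ with $f(x)=(1+\sqrt{1+4x})/2$, and $\tau_m^2=\tau_o\tau_c$. We have $\Delta_m/\tau_m^2\le\epsilon z$ and $\Delta_o/\tau_o^2\ge z/2$. Also $f(x)\le1+x$, and $f(x)\ge1+x/2$ for $x\le2$. Therefore
\begin{equation}
\mu^2\le\frac{(1+\epsilon z)^2}{1+\bar z/4}\le e^{-\bar z/8}.
\end{equation}

To bound $\Xi_j$, delete the AF bond of $A_j$ wherever the link occupations change. These bonds are repulsive, so this increases the partition function. The top entries of $V$ are at least 1, so a uniform stretch of $n$ cells with free ends contributes
\begin{equation}
(V^n)_{00}+(V^n)_{10}\le(V^{n+1})_{00}\le\Lambda^{n+1}.
\end{equation}
Each change thus costs at most a factor $Q$. Every change is caused by a wall, and a wall causes at most one change in each adjacent $A$ row. With $N_w=N_{00}+N_{11}$ we obtain
\begin{equation}
W(s)\le2\,(Q^3\lambda^{-1/2})^{N_w}\,e^{-\bar zN_m/16}.
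\end{equation}

Take $\ell=\lceil KQ/\bar z\rceil$ with $K\ge2$, so that $\ell\ge R$. A block has at most $10\ell$ $B$ bonds. Put $v=10\ell\,Q^3\lambda^{-1/2}$. For $h\ge1$ we have $Q\le3$ and $v\le CK/g$. For $h\le1$ we have $Q^4\le81e^{0.08\beta}$ and $\sqrt\lambda\ge e^{\beta/4}$, so $v\le CKe^{-0.17\beta}$. We may assume $v<1$.

In a bad block without walls, all links are mixed. If $n_1$ blocks of $X$ contain walls, then $N_w\ge n_1/4$ and $N_m\ge\ell(|X|-n_1)$. Hence
\begin{equation}
W(s)\le2\,(10\ell)^{-N_w}\max(v^{1/8},e^{-K/16})^{|X|}.
\end{equation}
The sum of $(10\ell)^{-N_w}$ over sets of walls in $X$ is at most $e^{|X|}$. The walls, one link per bad block and a global sign determine $s$. So the left side of Eq.~(\ref{weight}) is at most
\begin{equation}
4\left[2e\max(v^{1/8},e^{-K/16})\right]^{|X|}.
\end{equation}
We choose $K$ large first. Then we choose $C_0$ large, which gives $g\ge e^{5C_0/2}$ by Eq.~(\ref{g}), and $T_0$ small.

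\section{Equation (\ref{weight}) for $h_0\le h\le0.98$.} \label{appB}

Here $w\ge\min(h_0,0.02)$, and we take $\ell=\lceil R\rceil\le7e^{\beta w}$. Energies are measured with the nonnegative terms (\ref{terms2}).

Consider $n$ consecutive cells in a defect-free background of type $t\in\{o,c\}$. Let $Z_t(n)$ be their partition function, keeping only terms that involve no other cells. It is submultiplicative, and $\tilde\Lambda_t=\lim Z_t(n)^{1/n}$ lies in $[1,4]$. We first show that
\begin{equation}
Z_t(n)\le C\tilde\Lambda_t^{\,n}. \label{free}
\end{equation}
An empty cell carries no single-cell term. The partition function $Z^0_t(n)$ with both end cells empty therefore satisfies $Z^0_t(n+n'-1)\ge Z^0_t(n)Z^0_t(n')$. This implies $Z^0_t(n)\le\tilde\Lambda_t^{\,n-1}$. Two adjacent nonempty cells cost at least $h/2$, so a run of $m$ nonempty cells has total weight at most $3^me^{-\beta h\lfloor m/2\rfloor/2}$. Summing over the runs before the first empty cell and after the last gives Eq.~(\ref{free}).

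On a defect-free ring the energies (\ref{gas}) and (\ref{terms2}) differ by a constant per cell. Such a ring thus has partition function $\tilde\Lambda_t^L(1+\theta_t^L)$. Evaluating at $s\equiv1$ fixes the normalization: $W(s)$ is the sum over $A$ spins with the terms (\ref{terms2}), divided by $(\tilde\Lambda_o\tilde\Lambda_c)^{L^2/4}$.

Measure distances by the maximum norm in $(k,j)$. Group the defects into {\it components} by joining those within distance 20. Let $|\gamma|$ be the number of defects in a component $\gamma$. Let $E(\gamma)$ be the least total of the terms within distance 5 of $\gamma$, over all configurations having $\gamma$ as a component. Appendix~\ref{appC} shows that
\begin{equation}
E(\gamma)\ge w+cw|\gamma|. \label{energy}
\end{equation}

Let $s$ have $n$ defects, and let $U$ be the set of at most $Cn$ cells within distance 5 of them. Drop the terms coupling $U$ to the other cells. The sum over $U$ is at most $4^{|U|}\prod_\gamma e^{-\beta E(\gamma)}$. The other cells form defect-free rings, and at most $|U|$ stretches to which Eq.~(\ref{free}) applies. By Eq.~(\ref{NB}), the numbers of open and of closed links are each at most $L^2/4+n$. It follows that
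\begin{equation}
W(s)\le2\prod_\gamma C^{|\gamma|}e^{-\beta E(\gamma)}.
\end{equation}

If the bad blocks are $X$, then $n\ge|X|/4$. We use half of the term $cw|\gamma|$ in Eq.~(\ref{energy}) to extract a factor $e^{-c\beta w|X|/8}$, and then sum freely over families of components. The set $X$ has at most $C\ell|X|$ edges, and at most $C^m$ components of size $m$ contain a given edge. So the left side of Eq.~(\ref{weight}) is at most
\begin{equation}
4e^{-c\beta w|X|/8}\exp\Big[C\ell e^{-\beta w}|X|\sum_{m\ge1}(Ce^{-c\beta w/2})^m\Big].
\end{equation}
Since $\ell e^{-\beta w}\le7$, this is below $\delta^{|X|}$ for large $\beta$.

\section{Energy of a component.} \label{appC}

We prove Eq.~(\ref{energy}) by showing that $E(\gamma)\ge cw|\gamma|$ and $E(\gamma)\ge3w/2$, and taking a weighted average. In Eq.~(\ref{terms2}), a 00 wall costs at least $w/4$ and an 11 wall at least $3w/4$. Any other nonzero term will be called {\it extra}, and costs at least $w/2$.

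Take a mixed link with no wall between it and the next link. The two links are then mixed in the same way. If there is no extra term in their cells or rungs, both cells are empty. The hexagon on the side of the empty $B$ sites then has two unsatisfied rungs, which gives an extra term. So every defect is within distance 2 of a nonzero term, and $E(\gamma)\ge cw|\gamma|$.

For the second bound we may now assume that $|\gamma|$ is bounded by a constant. Then $\gamma$ is the boundary of a finite set of reversed $B$ spins in a defect-free pattern. Each row contains an even number of its walls, and some row contains at least two. The walls alone cost $3w/2$ except in three cases. We need one extra term for four 00 walls, one for a 00 wall with an 11 wall, and two for a pair of 00 walls.

We use the following observation. If a hexagon containing a 00 wall gives no extra term, its other bonds are satisfied. In particular, the rung of that hexagon which meets the wall leads to an occupied $A$ site.

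{\it Two walls.} The reversed spins form a segment of a row $B_j$. Exchanging up and down if necessary, suppose that $A_j$ is closed in the surrounding pattern. Then the nearby sites $d_{k,j+1}$ are all occupied. Consider a 00 wall containing $u_{k,j}$. Either the hexagon above it gives an extra term, or $p_{k,j}=1$. In the latter case the cell is half-filled or its upper rung is doubly occupied, and again there is an extra term.

Two 00 walls have different hexagons above them. Otherwise the segment would be a single site $d_{k,j}$, which is empty in the pattern and so occupied after reversal. The two walls involve different cells unless the segment is a single site $u_{k,j}$. In that event both lie in the hexagon below, which supplies a second extra term.

{\it Four 00 walls.} Suppose there is no extra term. Take a wall in the highest row $B_j$ that has one. Call its ends $u_{k,j}$ and $d$, and let $u_{k',j}$ be the other neighbor of $d$ in the row. Put $k''=2k'-k$.

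The observation shows that cell $k$ of $A_j$ is full and $u_{k',j}=1$. Hence $d_{k,j+1}=0$ and cell $k'$ is empty. Row $B_{j+1}$ has no walls nearby, so $d_{k',j+1}=d_{k'',j+1}=0$. The upper rung of cell $k'$ is therefore unsatisfied. It shares a hexagon with the upper rung of cell $k''$, which must then be satisfied. So cell $k''$ is full and $u_{k'',j}=0$.

There is no 11 wall, so the site $d'$ between $u_{k',j}$ and $u_{k'',j}$ is empty. It forms a second 00 wall with $u_{k'',j}$. By the observation, the cells below $d$ and $d'$ are both full. These cells are adjacent, so the AF bond between them is doubly occupied. This is an extra term, and the contradiction completes the proof.

\end{document}
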